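# A one-formula proof of the dga model for moment-angle complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz proved that the Koszul algebra of a Stanley–Reisner ring is an integral dga model for the corresponding moment-angle complex. We give an elementary proof. Factoring each generator of degree 2 into two letters of degree 1 lets us write the comparison map as a single sum over words. One lemma about cutting a word in two shows that this map preserves both the product and the differential. The only topological input is the cohomology of a wedge of spheres.

## 1. The theorem and its known proofs

Let $\Sigma$ be a simplicial complex on $[m]=\{1,\dots,m\}$. It contains $\varnothing$ and may have ghost vertices. Its moment-angle complex is
$$Z=\mathcal Z(\Sigma)=\bigl\{z\in (D^2)^m : \{i: |z_i|<1\}\in\Sigma\bigr\}.$$
Put $t_\sigma=\prod_{i\in\sigma}t_i$, and let $\mathbb Z[\Sigma]=\mathbb Z[t_1,\dots,t_m]/(t_\sigma:\sigma\notin\Sigma)$ be the Stanley–Reisner ring. Consider the differential graded algebras (dgas)
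$$A(\Sigma)=\mathbb Z[\Sigma]\otimes\Lambda(s_1,\dots,s_m),\qquad B(\Sigma)=A(\Sigma)/(t_i^2,\ s_it_i: i\in[m]),$$
where $|s_i|=1$, $|t_i|=2$, $ds_i=t_i$ and $dt_i=0$. Write $C^*$ for normalized singular cochains with integer coefficients.

**Theorem** (Franz [F3, Theorem 1.1]). *There are quasi-isomorphisms of dgas*
$$C^*(\mathcal Z(\Sigma))\xrightarrow{\ \Phi\ }B(\Sigma)\longleftarrow A(\Sigma),$$
*natural with respect to inclusions of subcomplexes.*

### Previous work

The isomorphism of cohomology rings is due to Franz [F1] and to Baskakov, Buchstaber and Panov [BBP]. The latter identified $B(\Sigma)$ with the cellular cochains of $Z$ and showed that the projection $A(\Sigma)\to B(\Sigma)$ is a quasi-isomorphism. Panov and Ray [PR] obtained the rational model. The integral theorem is implicit in [F1]. It is proved in [F2, Proposition 6.1] using bar constructions and homotopy Gerstenhaber algebras.

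The simplest proof I know of is the one in [F3]. It passes to dual coalgebras and builds a map in three stages: for one disc, for products of discs and circles, and for unions of such products. It relies on the Eilenberg–Zilber theorem and on the further theorem that the shuffle map is a coalgebra morphism [EM, §17]. It then applies the Künneth theorem and a Mayer–Vietoris induction, each twice, and finally dualizes using the universal coefficient theorem. The later equivariant version in [PZ] also uses Künneth and Mayer–Vietoris arguments.

### What is new

The contribution of this paper is a simpler proof of the full theorem. We factor $t_i=r_is_i$ in an exterior algebra. To each ordering $w$ of the letters of a monomial we attach an explicit singular simplex $x_w$. With $[w]$ denoting the product of the letters of $w$, we set
$$\Phi(c)=\sum_w c(x_w)\,[w].$$

This defines the map for every $\Sigma$ at once. That it is a dga map follows from the definitions of the cup product and the coboundary, with the exterior algebra supplying the permutation signs. That it is a quasi-isomorphism follows cell by cell. No coalgebras occur, and we use neither the Eilenberg–Zilber theorem, nor its multiplicative refinement, nor the Künneth or Mayer–Vietoris arguments.

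Some ingredients are borrowed:

- The cell structure is that of [BBP], and our parametrization of the disc occurs in their diagonal approximation.
- Step 5 below is their contracting homotopy, applied one multidegree at a time.
- The use of normalized cochains to discard collapsed faces follows [F3].
- The simplices $x_w$ come from the classical triangulation of the cube, which is an iterated shuffle product of intervals. So $\Phi$ is a close relative of Franz's map. The compatibility of this triangulation with diagonals is known in general (see [F4, §5]), but we do not use it.

### Conventions

We use the standard simplex
$$\Delta^n=\{1\ge\tau_1\ge\dots\ge\tau_n\ge0\},$$
whose $k$-th vertex has $k$ ones followed by zeros. The face $\partial_0$ is given by $\tau_1=1$, the face $\partial_j$ for $0<j<n$ by $\tau_j=\tau_{j+1}$, and the face $\partial_n$ by $\tau_n=0$.

The degeneracy maps $\Delta^n\to\Delta^{n-1}$ omit one coordinate. Thus *a singular simplex is degenerate if it does not depend on one of its variables*. Normalized cochains are those that vanish on degenerate simplices.

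The coboundary and the cup product are
$$(\delta c)(x)=\sum_j(-1)^jc(\partial_jx),\qquad (a\cup b)(x)=a(x')\,b(x'').$$
Here, for $|a|=p$, the *front face* $x'$ is obtained by setting all variables after $\tau_p$ to $0$. The *back face* $x''$ is obtained by setting $\tau_1,\dots,\tau_p$ to $1$. The Koszul sign convention of [F3] gives a naturally isomorphic dga: multiply by $(-1)^{n(n+1)/2}$ in degree $n$.

## 2. The map

### Words

The algebra $B=B(\Sigma)$ has a basis of monomials $t_\sigma s_{j_1}\cdots s_{j_k}$, where $\sigma\in\Sigma$ and $j_1<\dots<j_k$ lie outside $\sigma$. Introduce letters $r_i$ of degree 1 and put
$$E=\Lambda(r_1,s_1,\dots,r_m,s_m)\Big/\Bigl(\prod_{i\in\sigma}r_i:\sigma\notin\Sigma\Bigr).$$
The substitution $t_i=r_is_i$ respects the relations of $B$. It takes the basis monomials of $B$ to distinct basis monomials of $E$, up to sign. We may therefore regard $B$ as a subalgebra of $E$.

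For a word $w$ in the letters $r_i,s_i$, let $|w|$ be its length and $[w]\in E$ the product of its letters. Call $w$ *admissible* if it is an ordering of the letters of a basis monomial of $B$. Explicitly, this means that

- no letter is repeated,
- $s_i$ occurs whenever $r_i$ does, and
- $\{i: r_i\text{ occurs in }w\}\in\Sigma$.

For admissible $v$ we have
$$d[v]=\sum_{i\,:\ r_iv\text{ admissible}}[r_iv].\tag{1}$$
Indeed, $d$ is the restriction of the derivation of $E$ with $ds_i=r_is_i$ and $dr_i=0$. Moving the new letter $r_i$ to the front cancels the Leibniz sign, so $d[v]=\sum_{s_i\in v}[r_iv]$. The terms in which $r_iv$ is not admissible vanish in $E$.

### Simplices

Let $I=[0,1]$ and define
$$f\colon I^2\to D^2,\qquad f(\rho,\theta)=1-\rho+\rho e^{2\pi\sqrt{-1}\,\theta}.$$
For fixed $\rho$, this traces the circle of radius $\rho$ that touches $S^1$ from the inside at $1$. In particular, $f(1,\cdot)$ parametrizes $S^1$, and the other three sides of the square are collapsed:
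$$f(0,\theta)=f(\rho,0)=f(\rho,1)=1.\tag{2}$$

Let $w$ be a word of length $n$ without repeated letters. Assign the variable $\tau_j$ to its $j$-th letter. Let $\rho_i$ be the variable assigned to $r_i$, or $1$ if $r_i$ is absent. Let $\theta_i$ be the variable assigned to $s_i$, or $0$ if $s_i$ is absent. Define
$$x_w(\tau_1,\dots,\tau_n)=\bigl(f(\rho_1,\theta_1),\dots,f(\rho_m,\theta_m)\bigr).\tag{3}$$
For example, if $m=2$, then $x_{s_1s_2r_1}=\bigl(f(\tau_3,\tau_1),f(1,\tau_2)\bigr)$.

The $i$-th coordinate of $x_w$ lies in $S^1$ unless $r_i$ occurs in $w$. So $x_w$ is a singular simplex of $Z$ when $w$ is admissible. For $c\in C^n(Z)$ put
$$\boxed{\ \Phi(c)=\sum_{w\text{ admissible},\ |w|=n}c(x_w)\,[w]\ \in B^n.\ }$$

This map is natural. The simplex $x_w$ does not depend on $\Sigma$, and for $\Sigma'\subset\Sigma$ the projection $B(\Sigma)\to B(\Sigma')$ kills exactly those $[w]$ for which $w$ is no longer admissible.

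## 3. Proof of the theorem

### Step 1. Cutting a word

**Lemma.** *Let $w=uv$ be admissible. Let $x'$ be the front $|u|$-face and $x''$ the back $|v|$-face of $x_w$.*

*(a) If $v$ is admissible, then $x''=x_v$. Otherwise $x''$ is degenerate.*

*(b) If $u$ and $v$ are both admissible, then $x'=x_u$. Otherwise $x'$ is degenerate.*

*Proof.* We get $x'$ by setting the variables of $v$ to $0$, and $x''$ by setting those of $u$ to $1$. By (2), their $i$-th coordinates are as follows.

| Letters with index $i$ | $i$-th coordinate of $x'$ | $i$-th coordinate of $x''$ |
|---|---|---|
| none in $v$ | as in $x_u$ | $1$, as in $x_v$ |
| none in $u$ | $1$, as in $x_u$ | as in $x_v$ |
| $r_i$ in $u$ and $s_i$ in $v$ | $f(\rho_i,0)=1\quad(*)$ | $f(1,\theta_i)$, as in $x_v$ |
| $s_i$ in $u$ and $r_i$ in $v$ | $f(0,\theta_i)=1\quad(*)$ | $f(\rho_i,1)=1\quad(*)$ |

In each entry marked $(*)$, a variable of the face disappears. It occurs in no other coordinate, so that face is degenerate. The word $u$ is inadmissible exactly when the third row occurs for some $i$, and $v$ is inadmissible exactly when the fourth row does. Both claims follow. $\square$

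### Step 2. $\Phi$ is multiplicative

The empty word gives $\Phi(1)=1$. Let $a\in C^p(Z)$ and $b\in C^q(Z)$. By the Lemma,
$$\Phi(a\cup b)=\sum a(x_u)\,b(x_v)\,[u][v],$$
where the sum runs over admissible $u,v$ of lengths $p,q$ such that $uv$ is admissible.

The condition on $uv$ can be dropped. If it fails, then either a letter is repeated or the indices of the letters $r_i$ form a non-face of $\Sigma$. In both cases $[u][v]=0$. Hence the sum equals $\Phi(a)\Phi(b)$.

### Step 3. $\Phi$ commutes with the differentials

For $c\in C^{n-1}(Z)$ we have
$$\Phi(\delta c)=\sum_{j=0}^n(-1)^j\sum_{w\text{ admissible},\ |w|=n}c(\partial_jx_w)\,[w].$$

For $0<j<n$, pair each $w$ with the word obtained by exchanging its $j$-th and $(j+1)$-st letters. The exchange negates $[w]$. It does not change $\partial_jx_w$, because $\tau_j=\tau_{j+1}$ on that face. So these terms cancel.

For $j=0$, apply part (a) of the Lemma to the cut after the first letter. For $j=n$, apply part (b) to the cut before the last letter, noting that the admissible one-letter words are the $s_i$. This gives
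$$\Phi(\delta c)=\sum_{\substack{v\text{ admissible}\\|v|=n-1}}c(x_v)\Biggl(\ \sum_{i\,:\ r_iv\text{ admissible}}[r_iv]\ +\sum_{i\,:\ s_i\notin v}\bigl([s_iv]+(-1)^n[vs_i]\bigr)\Biggr).$$
The last sum vanishes, since $[vs_i]=(-1)^{n-1}[s_iv]$. By (1), what remains is $d\Phi(c)$.

### Step 4. $\Phi$ is a quasi-isomorphism

The disc has three cells: the point $1$, the rest of $S^1$, and the interior. The last two have characteristic maps $f(1,\cdot)$ and $f$. In the product cell structure, $Z$ has one $n$-cell for each basis monomial $\mu\in B^n$. Its characteristic map $\chi_\mu\colon I^n\to Z$ is formula (3), read on the whole cube, for a fixed word with product $\mu$.

If $w$ is obtained from that word by a permutation $\pi$, then
$$[w]=\operatorname{sgn}(\pi)\,\mu\qquad\text{and}\qquad x_w=\chi_\mu\circ\iota_\pi,$$
where $\iota_\pi\colon\Delta^n\to I^n$ permutes the coordinates accordingly. The $n!$ simplices $\iota_\pi$ triangulate the cube, and $\iota_\pi$ has determinant $\operatorname{sgn}(\pi)$. So $Q_n=\sum_\pi\operatorname{sgn}(\pi)\,\iota_\pi$ is a fundamental cycle of $(I^n,\partial I^n)$, and
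$$\Phi(c)=\sum_{|\mu|=n}c\bigl((\chi_\mu)_*Q_n\bigr)\,\mu\qquad\text{for }c\in C^n(Z).\tag{4}$$

Let $Z^n$ be the $n$-skeleton, with $Z^{-1}=\varnothing$. By (4), $\Phi$ maps $C^*(Z,Z^{n-1})$ into $B^{\ge n}$. On the successive quotients of these two filtrations it induces maps
$$C^*(Z^n,Z^{n-1})\longrightarrow B^n,\tag{5}$$
where the target is concentrated in degree $n$.

The space $Z^n/Z^{n-1}$ is a wedge of spheres $I^n/\partial I^n$, one for each $\mu$. Hence $H^*(Z^n,Z^{n-1})$ is concentrated in degree $n$, and evaluation on the fundamental cycles of the cells identifies it with one copy of $\mathbb Z$ for each $\mu$ [H, §§2.2, 3.1]. By (4), this says exactly that (5) is a quasi-isomorphism.

Both filtrations vanish for $n>2m$. By the five lemma and descending induction on $n$, each map $C^*(Z,Z^{n-1})\to B^{\ge n}$ is a quasi-isomorphism. For $n=0$ this map is $\Phi$.

### Step 5. $A(\Sigma)\to B(\Sigma)$ is a quasi-isomorphism

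The projection is a natural surjective dga map, so it suffices to show that its kernel is acyclic. Grade $A(\Sigma)$ by $\mathbb N^m$, giving both $s_i$ and $t_i$ the $i$-th unit vector as multidegree. The differential preserves this grading. The kernel is the direct sum of the components $A_\alpha$ in which some $\alpha_i\ge2$.

Fix such $\alpha$ and $i$, and put $k=\alpha_i$. The monomials of $A_\alpha$ have the form $t_i^k\nu$ or $s_it_i^{k-1}\nu$, where $\nu$ does not involve the index $i$. Since $k\ge2$, each of these vanishes exactly when $t_i\nu=0$. So
$$h(t_i^k\nu)=s_it_i^{k-1}\nu,\qquad h(s_it_i^{k-1}\nu)=0$$
defines a linear map on $A_\alpha$. From
$$d(t_i^k\nu)=t_i^k\,d\nu,\qquad d(s_it_i^{k-1}\nu)=t_i^k\nu-s_it_i^{k-1}\,d\nu$$
we get $dh+hd=\mathrm{id}$. Thus the kernel is acyclic, and the theorem is proved. $\blacksquare$

The proof works verbatim with any commutative coefficient ring in place of $\mathbb Z$.
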